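# Weakly Interacting Spinless Fermions in High Dimensions: Long Range Order from a Lee–Yang Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-filled spinless fermions with nearest-neighbour hopping $t$ and repulsion $U$ on the $D$-dimensional hypercubic lattice. For any $\tau_*$ and all sufficiently large finite $D$, we prove that every ground state has charge density wave (CDW) order throughout the range $\tau=\sqrt{2/D}\,t/U\le\tau_*$. In particular $(t/U)_c/\sqrt D\to\infty$. As $D\to\infty$ the exact staggered magnetization converges to the Hartree value, which decays like $\tau e^{-\sqrt{\pi/2}\,\tau}$. In the same limit the lowest-order perturbative-variational ansatz predicts a transition at finite $\tau$, which is therefore spurious. The proof uses no reflection positivity and no expansion in $t/U$. It does not settle the weak coupling problem in $D=2$.

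## 1 Introduction

Fermions with a nested Fermi surface are expected to order under a weak repulsion. For short-range lattice models this expectation rests mostly on mean field theory, trial states and renormalization group arguments. A proof is difficult because the energy gained by ordering is exponentially small in the inverse coupling.

The aim of this paper is to prove order at weak coupling for the model studied by Martín-Delgado and Sierra [1], when the dimension is large but finite. The hamiltonian is

$$H=-t\sum_{\langle x,y\rangle}(c_x^\dagger c_y+c_y^\dagger c_x)+U\sum_{\langle x,y\rangle}(n_x-\tfrac12)(n_y-\tfrac12),\qquad U>0, \tag{1.1}$$

on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$, with $L$ even, $N=L^D$ sites and $N/2$ particles. The staggered magnetization is the operator

$$m_{st}=\frac2N\sum_x(-1)^xn_x. \tag{1.2}$$

Long range order (LRO) means that $\langle m_{st}^2\rangle$ stays away from zero as $L\to\infty$. Let $(t/U)_c$ be the largest value below which the ground states always have LRO. The questions raised in [1] are whether $(t/U)_c$ is finite and how the magnetization decays at large $t/U$. The known answers are the following.

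- In $D=1$ the exact solution gives $(t/U)_c=1/2$ [2].
- The perturbative-variational (PV) ansatz [1] gives $0.748$ in $D=1$. In $D=2$ it gives no transition and the law $(t/U)e^{-\pi^2t/3U}$.
- The one-loop renormalization group finds a CDW instability for $D>1$ [3].
- At $D=\infty$ only the Hartree diagrams survive, and corrections in $1/D$ have been computed [4]. This does not decide whether order survives $L\to\infty$ at any finite $D$.
- For $D\ge2$, LRO has been proved for small $t/U$ by expanding around the classical CDW states [5, 6].

Other proofs of fermionic order use reflection positivity, which holds for hoppings of flux type [7, 8] and is not available for (1.1). The recent proof of Néel order in the Hubbard model [9] is a strong coupling result. To our knowledge, no proof for (1.1) reaches the regime where the order parameter is small.

To state our result, put $\tau=\sqrt{2/D}\,t/U$. Let $m(\tau)\in(0,1]$ be the unique solution of the Hartree equation

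$$\int\frac{d\xi}{\sqrt{2\pi}}\,\frac{e^{-\xi^2/2}}{\sqrt{m^2+\tau^2\xi^2}}=1. \tag{1.3}$$

A solution exists for every $\tau$, since the integral diverges as $m\to0$. It decreases with $\tau$.

**Theorem.** *Let $\tau_*,\epsilon>0$. There is $D_0$ such that, for all $D\ge D_0$, all even $L\ge D$ and all $0\le\tau\le\tau_*$, every half-filled ground state of (1.1) satisfies*

$$\big|\langle m_{st}^2\rangle-m(\tau)^2\big|\le\epsilon. \tag{1.4}$$

We make two comments.

**i)** The dimension stays fixed as $L\to\infty$. Taking $\epsilon<m(\tau_*)^2$ gives LRO, and hence $(t/U)_c/\sqrt D\to\infty$. The root mean square kinetic energy of a one-particle state is $t\sqrt{2D}$, and the interaction scale is $UD$. Their ratio is $\tau$, so large $\tau$ means weak coupling.

**ii)** With $\Delta=m/\tau$, equation (1.3) reads $e^{\Delta^2/4}K_0(\Delta^2/4)=\sqrt{2\pi}\,\tau$. Hence, with $\gamma_E$ Euler's constant,

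$$m(\tau)\simeq\sqrt8\,e^{-\gamma_E/2}\,\tau\,e^{-\sqrt{\pi/2}\,\tau}\qquad(\tau\to\infty). \tag{1.5}$$

The main obstacle is that a flat domain wall costs only about $1/D$ per site. This is no larger than the error of Hartree theory, so comparing energies per site cannot exclude walls. In section 2 we show that Hartree theory holds *site by site* in a staggered field as small as $D^{-1.9}$, even if some couplings are weakened. Such a field costs less than a wall. In section 3 we remove it, and in section 4 we run a Peierls argument.

Several tools come from earlier work. The fermionic Lee–Yang theorem is due to Rayudu, Misawa, Zhao and Takahashi [10]. Related susceptibility bounds and temporary polarizing fields appear in [9]. Deriving tail bounds from the ground state equation is the idea of exponential localization [11], used in a form close to ours in [9]. Coarse descriptions of walls are standard in high-dimensional classical models [12], and a spectral version appears in [13].

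## 2 The Lee–Yang Approach to Interacting Fermions

We measure energies in units of $UD$ and put $z=2D$, $\eta_x=(-1)^x$ and $\sigma_x=\eta_x(2n_x-1)=\pm1$. Let $J_{xy}=1/z$ for neighbours and $J_{xy}=0$ otherwise, and let $\phi=J\sigma$. For a real symmetric matrix $V$ with zero diagonal and a field $h$, define

$$H[V,h]=K-\tfrac14\,\sigma\cdot V\sigma-\tfrac12\,h\cdot\sigma,\qquad K=\sum_{x,y}\mathsf K_{xy}c_x^\dagger c_y,\qquad \mathsf K=-\tau\sqrt z\,J. \tag{2.1}$$

Then $H=H[J,0]$ and $m_{st}=N^{-1}\sum_x\sigma_x$. The operator $\Phi_u=h_u+(V\sigma)_u$ is the local field at $u$. We work on the full Fock space, with $E_0$ the lowest eigenvalue of $H$ and $G=H-E_0$.

Write $m=m(\tau)$ and $m_*=m(\tau_*)$, and fix $\epsilon\le m_*^2/10$. Constants $C$ depend only on $\tau_*$ and $\epsilon$. The dimension is large, and $o(1)$ refers to $D\to\infty$, uniformly in everything else.

A closed walk uses each coordinate direction an even number of times. Pairing its steps gives

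$$(J^{2k})_{xx}\le(4k/z)^k. \tag{2.2}$$

We quote three lemmas here and prove them in appendices A, B and C. The first holds at every coupling.

**Lemma 1.** *Let $0\le V\le J$ entrywise, $S\subset\Lambda$ and $0<h\le1$. Let $\langle\cdot\rangle_h$ be the uniform mixture of the ground states of $H[V,h1_S]$.*

*(a) For all $x$, $\langle\sigma_x\rangle_{h/2}\ge\frac12\langle\sigma_x\rangle_h\ge0$.*

*(b) If all neighbours of $u$ lie in $S$, the variance of $\Phi_u$ is at most $C/(D\sqrt h)$.*

*(c) The energy $E_0$ is attained at half-filling.*

By (c), it suffices to prove the theorem for ground states on Fock space.

For a function $w>0$ on $\Lambda$, let $\mathsf H_w=\mathsf K-\eta w$. Let $\mu_x(w)\in[0,1]$ be the mean of $\sigma_x$ in the Slater determinant filling the negative levels of $\mathsf H_w$. For the constant function $w=m$, the central limit theorem and (1.3) give

$$\bar\mu:=\mu_x(m)=m\,[(m^2+\mathsf K^2)^{-1/2}]_{xx}=m+o(1).$$

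The second lemma says that a ground state looks like this determinant wherever its local field is close to $w$.

**Lemma 2.** *Given $\delta,\epsilon'>0$, there are $R$ and $C_1$, depending only on $\delta,\epsilon',\tau_*$, with the following property. Put $Q=(R+1)^{-1}\sum_{k=0}^RJ^k$. Suppose that $|h_u|\le6$ and*

$$|V_{uv}|\le J_{uv}+4(J^2)_{uv}+2\lambda F_{uv},$$

*where $0\le\lambda\le1$ and $F$ is the adjacency matrix of a set of disjoint links. Let $\delta\le w\le2$, and let $Y=1$ or $Y=\sigma_y$ with $y\ne x$. Then every pure or mixed ground state of $H[V,h]$ satisfies*

$$\big|\langle(\sigma_x-\mu_x(w))Y\rangle\big|\le\epsilon'+C_1\Big(\lambda+D^{-1/2}+\sum_uQ_{xu}\langle(\Phi_u-w_u)^2\rangle\Big). \tag{2.3}$$

The third lemma says that the Hartree map contracts, even for inhomogeneous fields.

**Lemma 3.** *There is $c_0\in(0,1)$, depending only on $\tau_*$, such that $m/r\le w\le mr$ implies*

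$$\bar\mu/r'\le\mu_x(w)\le\bar\mu r',\qquad r'=r-c_0(r-1).$$

Let $\ell=\lceil\log^2D\rceil$, and let $h_*$ be the power of $1/2$ in $[D^{-1.9},2D^{-1.9})$. The *depth* of a site in $S$ is its graph distance from $\Lambda\setminus S$.

**Proposition 4.** *There is $\kappa>0$ such that the following holds for large $D$. Let $(1-\kappa)J\le V\le J$, and let $x,y$ be neighbours of depth at least $\ell$ in $S$. Then*

$$|\langle\sigma_x\rangle_{h_*}-m|\le\epsilon,\qquad\langle\sigma_x\sigma_y\rangle_{h_*}\ge m^2-\epsilon.$$

*Proof.* Consider a field $h\in[h_*,1]$ and put $\bar w_u=\langle\Phi_u\rangle_h\in[0,2]$. We say that *ratio $r$ holds* on a set if $m/r\le\bar w\le mr$ there. Put $r_0=2+2/(c_0m_*)$. We use Lemma 2 with $\lambda=0$, $\delta=m_*/(2r_0)$ and a small $\epsilon'$.

Suppose that ratio $r\le2r_0$ holds at all depths above some $d\ge1$. Let $w$ be $\bar w$ clipped to $[m/r,mr]$. By Lemma 1(b), the variances at these depths are $O(D^{-0.05})$. Lemmas 2 and 3 then give

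$$m/r'-2\epsilon'\le\langle\sigma_x\rangle_h\le mr'+2\epsilon'$$

at depths above $d+R$. Averaging over neighbours, we obtain at depths above $d+R+1$ the ratio $r_{\rm new}$ given by

$$r_{\rm new}-1=(1-c_0)(r-1)+\beta_0+h/m_*. \tag{2.4}$$

Here $\beta_0\in(0,1]$ can be made as small as we wish by the choice of $\kappa$ and $\epsilon'$. Since $\beta_0+h/m_*\le2/m_*$, a bounded number of these steps turns ratio $2r_0$ into ratio $r_0$.

At $h=1$ we have $1\le\bar w\le2$ on $S$, so ratio $r_0$ holds. When $h$ is halved, Lemma 1(a) and the bound $\bar w\le2$ show that ratio $r_0$ deteriorates at most to $2r_0$. We restore it by (2.4) and halve again. After $O(\log D)$ halvings we reach $h_*$.

Now $h_*/m_*=o(1)$, so a bounded number of further steps gives $r\le1+2\beta_0/c_0$. The total depth used is $O(\log D)$, which is less than $\ell-R$. For small $\beta_0$ and $\epsilon'$, Lemma 3 and (2.3) with $Y=1$ and $Y=\sigma_y$ give both claims. ∎

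## 3 Energy Inequalities in Zero Field

We now construct functions of the spins that are bounded above by $G$. We call them *tests*. Each is attached to a region $S$, and there are two kinds.

**First kind.** Take symmetric weights $0\le\theta_{xy}\le1$ on links whose ends have depth at least $\ell$, and put

$$A=\frac\kappa4\sum_{x,y}\theta_{xy}J_{xy}\,(m^2-\epsilon-\sigma_x\sigma_y)-h_*|S|. \tag{3.1}$$

**Second kind.** From now on $\delta=m_*^2/4$, and $R,Q$ are those of Lemma 2 for this $\delta$ and $\epsilon'=\epsilon$. Given $p:\Lambda\to[-1,1]$, put $P=\{p\ge\delta\}$ and $w=\max(p,\delta)$. Let $F$ be a set of disjoint links $(x,y)$ whose ends have depth at least $\ell$ and whose first ends satisfy

$$(Q1_{P^c})_x\le D^{-0.04}. \tag{3.2}$$

Put $q_u=\sum_{(x,y)\in F}Q_{xu}$, so that $q\le1$ and $\sum_uq_u=|F|$. Define

$$O=\sum_{(x,y)\in F}(\sigma_x-\mu_x(w))\sigma_y,\qquad W=\sum_uq_u(\phi_u-p_u)^2,\qquad A=\lambda(O-3\epsilon|F|)-W, \tag{3.3}$$

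where $\lambda>0$ is a small constant fixed below.

A test depends only on the spins in $S$, and it changes by at most $C$ when one spin is flipped.

**Lemma 5.** *If $A_1,\dots,A_k$ are tests attached to disjoint regions, then $\sum_iA_i\le2G$.*

*Proof.* It suffices to bound the sum of the tests of each kind by $G$.

A sum of tests of the first kind is a single test on the union $S$ of the regions. Put $V_{xy}=(1-\kappa\theta_{xy})J_{xy}$ and $X=\frac\kappa4\sum\theta_{xy}J_{xy}\sigma_x\sigma_y$. Then $H[V,h_*1_S]$ differs from $H+X$ by at most $h_*|S|/2$ in norm. Evaluating its lowest eigenvalue in its own ground state gives

$$H+X\ge E_0+\langle X\rangle_{h_*}-h_*|S|.$$

By Proposition 4, this implies $A\le G$.

For the second kind, consider $H'=H-\lambda O+W$. Up to a constant it has the form (2.1), and it satisfies the hypotheses of Lemma 2. Its local field obeys

$$\Phi_u-w_u=(\phi_u-p_u)+(p_u-w_u)-4[Jq(\phi-p)]_u+e_u,\qquad\|e_u\|\le4\lambda+4/z.$$

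Since $q\le1$ and $\|J\|\le1$, we have $\|Jq(\phi-p)\|^2\le W$. Also $\sum_uq_u(p_u-w_u)^2\le4D^{-0.04}|F|$ by (3.2). Summing (2.3) over $F$ in a ground state of $H'$ gives

$$\langle O\rangle\le(\epsilon+C\lambda+o(1))|F|+C\langle W\rangle.$$

Fix $\lambda$ so that $C\lambda\le\epsilon$. Then $\langle H'\rangle\ge E_0-3\epsilon\lambda|F|$, which is the inequality $A\le G$.

For several tests we add all the perturbations to $H$ at once. The regions are disjoint, so the local field near each $F$ contains only its own perturbation. The same estimate therefore holds term by term. ∎

Measuring all the $\sigma_x$ in a ground state $\psi$ of $H$ gives a probability distribution $\mathbb P$ on spin configurations.

**Lemma 6.** *Let $A\le G$ be a function of the spins in a set $S$ that changes by at most $C$ under one flip. Then, for $0\le s\le1$,*

$$\langle e^{sA}\rangle\le\exp(Cs^3\sqrt D\,|S|). \tag{3.4}$$

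*Proof.* Put $f=e^{sA/2}$. Since $G\psi=0$,

$$\langle f\psi,Gf\psi\rangle=-\tfrac12\sum_{\sigma,\sigma'}K_{\sigma\sigma'}\,\overline{\psi(\sigma)}\psi(\sigma')\,(f(\sigma)-f(\sigma'))^2.$$

From each configuration at most $z|S|$ hops change $f$. Each has amplitude of modulus $\tau/\sqrt z$ and satisfies $(f(\sigma)-f(\sigma'))^2\le Cs^2f(\sigma)f(\sigma')$. So the right side is at most $Cs^2\sqrt D\,|S|\,\|f\psi\|^2$. As $A\le G$, we get $\frac d{ds}\log\langle e^{sA}\rangle\le Cs^2\sqrt D\,|S|$. Integrating proves the claim. ∎

## 4 Weakly Interacting Fermions in High Dimensions

### 4.1 Block averages

Let $n=2\lceil D^{0.01}\rceil$. Let $\pi$ be the law of a site whose coordinates are independent, each distributed as $\mathrm{Bin}(n,\frac12)-n/2$. The block average at $a\in\Lambda$ is

$$b_a=\sum_x\pi(x-a)\sigma_x.$$

A unit shift changes $\pi$ by $O(n^{-1/2})$ in total variation. Hence neighbouring averages differ by $o(1)$, and $\sum_x\pi(x)\phi_x=b_0+o(1)$. We call $a$ *bad* if $b_a^2<m^2-3\epsilon$, and *good* otherwise.

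Let $T=\{x:|x_i|\le n^{2/3}\text{ for all }i\}$. By Hoeffding's inequality, $\pi(T^c)\le D^{-1}$. We divide $T$ into the shells

$$T_j=\{x\in T:\ 2^{-j-1}<\pi(x)\le2^{-j}\}.$$

At most $nD+1$ shells are nonempty, and we keep only those. Let $B_j$ and $S_j$ consist of the sites within distance $\ell$ and $3\ell$ of $T_j$, respectively. Then $S_j\subset[-n,n]^D$ and $|S_j|\ge\binom D\ell\ge D^{10}$.

Near $T$, one step changes $\pi$ by a factor $1+O(n^{-1/3})$. Thus $2^{-j-2}\le\pi\le2^{-j+1}$ on $S_j$. Each site lies in at most four of the $S_j$, and so

$$\sum_j2^{-j}|S_j|\le16. \tag{4.1}$$

We also need a short list of approximations to the local field. Put $\rho_j=D^{-0.8}|S_j|$. There is a set $\mathcal N_j$ of functions $B_j\to[-1,1]$, extended by zero, with $\log|\mathcal N_j|\le D^{-3}|S_j|$ and the following property: every $v:\Lambda\to[-1,1]$ admits $p\in\mathcal N_j$ such that

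$$\sum_{x\in B_j}\big((Jv)_x-p_x\big)^2\le4\rho_j. \tag{4.2}$$

To see this, use (2.2) with $k=20$. It shows that $1_{S_j}J1_{S_j}$ has at most $CD^{-4}|S_j|$ eigenvalues of modulus above $D^{-0.4}$. The other eigenvectors contribute at most $\sqrt{\rho_j}$ to the norm of $Jv$ on $B_j$. In the span of the former, take a $\sqrt{\rho_j}$-net of the ball of radius $|S_j|^{1/2}$. This needs at most $3D^{0.4}$ points per dimension. Restricting to $B_j$ and clipping to $[-1,1]$ gives $\mathcal N_j$.

### 4.2 A bad block violates a test

**Lemma 7.** *For each $j$ there is a list of at most $9|\mathcal N_j|^2$ tests attached to $S_j$, independent of $\sigma$, with the following property. If every listed test satisfies $A<D^{-1.6}|S_j|$, then the origin is good.*

*Proof.* The nine tests used below are determined by two elements $p,p'$ of $\mathcal N_j$. The list consists of these tests for all pairs $(p,p')$. In the first three steps we fix $j$ and omit it from $B,S,\rho$.

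Choose $p$ approximating $\phi$ as in (4.2). Divide $B$ into

$$P=\{p\ge\delta\},\qquad M=\{p\le-\delta\},\qquad Z=\{x\in B:|p_x|<\delta\}.$$

The assumption on a test of the first kind reads

$$\sum_{x,y}\theta_{xy}J_{xy}\sigma_x\sigma_y\ge(m^2-\epsilon)\sum_{x,y}\theta_{xy}J_{xy}-CD^{-1.6}|S|. \tag{4.3}$$

Take $\theta_{xy}=(\vartheta_x+\vartheta_y)/2$, with $0\le\vartheta\le1_B$. The left side becomes $\sum\vartheta_x\sigma_x\phi_x$. Replacing $\phi$ by $p$ costs at most $2(\rho\sum\vartheta_x)^{1/2}\le\epsilon\sum\vartheta_x+\rho/\epsilon$. Therefore

$$\sum_x\vartheta_x\sigma_xp_x\ge(m^2-2\epsilon)\sum_x\vartheta_x-C\rho. \tag{4.4}$$

If $0\le\alpha\le1_{P\cup M}$, the choice $\vartheta=\delta\alpha/|p|$ gives

$$\sum_x\alpha_x\,\mathrm{sgn}(p_x)\,\sigma_x\ge(m^2-2\epsilon)\sum_x\frac{\alpha_x}{|p_x|}-C\rho. \tag{4.5}$$

*Step 1: the field is rarely small.* Take $\vartheta=1_Z$ in (4.4). Since $m^2-2\epsilon\ge2\delta$, we get $|Z|\le C\rho$.

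*Step 2: few sites have many neighbours of the opposite sign.* Let

$$X=\{x\in P:(J1_M)_x\ge D^{-0.05}\}.$$

Let $p'$ approximate $u=J(1_M\sigma)$ as in (4.2). Using (4.3) with $\theta=1$ on the links between $X$ and $M$, we find

$$\sum_{x\in X}\sigma_xu_x\ge(m^2-\epsilon)D^{-0.05}|X|-C\rho.$$

Split $X$ into $X^+$, where $p'>0$, and the remainder $X^-$. Replacing $u$ by $p'$ on $X$, and then $p'$ by $u$ on $X^+$, gives

$$\sum_X\sigma_xu_x\le\sum_{X^+}u_x-\sum_{X^-}|p'_x|\sigma_x+4\sqrt{\rho|X|}.$$

The first term equals $\sum_{y\in M}(J1_{X^+})_y\sigma_y$. By (4.5) with $\alpha=1_MJ1_{X^+}$, it is at most $C\rho$. By (4.5) with $\alpha=|p'|1_{X^-}$, the second term, including its sign, is also at most $C\rho$. Comparing the two bounds gives $|X|\le CD^{-0.7}|S|$.

A walk of $R$ steps from $x\in P\cap T_j$ stays in $B$. Bounding the probability that it leaves $P$, we obtain

$$(Q1_{P^c})_x\le RD^{-0.05}+(R+1)(Q1_{X\cup Z})_x.$$

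Let $P'$ be the set of sites of $P\cap T_j$ satisfying (3.2). Since $Q$ is doubly stochastic, Markov's inequality gives

$$|(P\cap T_j)\setminus P'|\le CD^{-0.65}|S|.$$

*Step 3: sharp walls are small.* By a fixed rule, choose a maximal set $F$ of disjoint links $(x,y)$ with $x\in P'$ and $y\in M$. Here $W\le4\rho$ by (4.2), so the test (3.3) gives $O\le3\epsilon|F|+C\rho$. Using (4.5) with $\alpha_y=\mu_x(w)$ for $(x,y)\in F$ gives $\sum_F\mu_x(w)\sigma_y\le C\rho$. Hence

$$\sum_F\sigma_x\sigma_y\le3\epsilon|F|+C\rho.$$

On the other hand, (4.3) with $\theta=1$ on $F$ gives

$$\sum_F\sigma_x\sigma_y\ge(m^2-\epsilon)|F|-CD^{-0.6}|S|.$$

It follows that $|F|\le CD^{-0.6}|S|$.

Let $E_j$ consist of $Z$, the set $(P\cap T_j)\setminus P'$, the ends of the links of $F$, and the sites of $B$ where $|\phi-p|\ge\delta$. Then $|E_j|\le CD^{-0.6}|S_j|$. By maximality of $F$, the set $E_j$ meets every link $(x,y)$ with $x\in T_j$ and $\phi_x>0\ge\phi_y$.

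*Step 4: one sign dominates.* The set $E=T^c\cup\bigcup_jE_j$ meets every link between $\{\phi>0\}$ and its complement. By (4.1), $\pi(E)\le CD^{-0.6}$.

We use the following consequence of Harper's theorem [14]. A subset of $\{0,1\}^k$ with uniform measure in $[\beta,1-\beta]$, where $\beta>0$, has outer vertex boundary of measure at least $c(\beta)/\sqrt k$, with $c(\beta)>0$.

Now $\pi$ is the image of the uniform measure on $\{0,1\}^{nD}$, and flipping a bit is a lattice step. The boundary of the preimage of $\{\phi>0\}\setminus E$ lies in the preimage of $E$. Since $D^{-0.6}\sqrt{nD}\to0$, the measure $\pi(\phi>0)$ must be $o(1)$ or $1-o(1)$.

*Step 5: the magnitude.* Suppose that $\pi(\phi>0)=1-o(1)$. Let $\tilde p$ equal, on each $T_j$, the approximation $p$ chosen for that shell, and put $\tilde P=\{x\in T:\tilde p_x\ge\delta\}$. By (4.1), (4.2) and Step 1,

$$\pi(\tilde P)=1-o(1),\qquad\sum_{\tilde P}\pi(x)\tilde p_x=b_0+o(1).$$

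Apply (4.5) with $\alpha=2^j\pi1_{P\cap T_j}$, multiply by $2^{-j}$ and sum over $j$. The Cauchy–Schwarz inequality then gives

$$b_0+o(1)\ge(m^2-2\epsilon)\sum_{\tilde P}\frac{\pi(x)}{\tilde p_x}\ge\frac{m^2-2\epsilon-o(1)}{b_0+o(1)}.$$

So $b_0^2\ge m^2-3\epsilon$. The other case is the same, with $M$ in place of $P$. ∎

### 4.3 The Peierls argument

Take $k$ sites at mutual sup-distance greater than $2n$, and suppose they are all bad. By Lemma 7 and its translates, each has a test $A_i\ge D^{-1.6}|S^{(i)}|$, and the regions $S^{(i)}$ are disjoint.

For a fixed choice of these tests, apply Lemmas 5 and 6 to $\frac12\sum_iA_i$ with $s=D^{-1.1}$. The probability that all $k$ inequalities hold is at most

$$\prod_i\exp\Big[\big(-\tfrac12D^{-2.7}+CD^{-2.8}\big)|S^{(i)}|\Big].$$

A shell has at most $9\exp(2D^{-3}|S_j|)$ tests, and $|S_j|\ge D^{10}$. Summing over shells and tests bounds the probability that all $k$ sites are bad by $e^{-D^7k}$.

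Any $k$ distinct sites in a coordinate plane contain at least $k/(5n)^2$ sites separated in this way. Hence

$$\mathbb P(k\text{ given sites of a coordinate plane are all bad})\le e^{-D^6k}. \tag{4.6}$$

Let $a,a'$ differ in one coordinate, by at most $L/2$. Consider a lattice square having the segment $aa'$ as a side. Suppose no path of good sites joins $a$ to $a'$ in this square. Then a path of bad sites, with diagonal steps allowed, joins the side $aa'$ to one of the other sides. If it starts at distance $i$ from the nearer of $a,a'$, it has at least $i+1$ sites. By (4.6), this event has probability at most

$$2\sum_{i\ge0}8^ie^{-D^6(i+1)}\le3e^{-D^6}.$$

Neighbouring good sites have averages of the same sign. Changing one coordinate at a time, we conclude that for all $a,a'\in\Lambda$,

$$\mathbb P(b_ab_{a'}<m^2-3\epsilon)\le3De^{-D^6}.$$

Since $m_{st}=N^{-1}\sum_ab_a$, this proves $\langle m_{st}^2\rangle\ge m^2-4\epsilon$.

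For the upper bound, use Proposition 4 with $V=J$ and $S=\Lambda$. It gives $H[J,h_*]\ge E_0-\frac12h_*N(m+\epsilon)$. Together with particle-hole symmetry, this means

$$\tfrac12h_*N(\pm m_{st}-m-\epsilon)\le G.$$

Lemma 6 with $s=D^{-2}$ now yields $\mathbb P(|m_{st}|\ge m+2\epsilon)=o(1)$. Hence $\langle m_{st}^2\rangle\le m^2+5\epsilon$. As $\epsilon$ is arbitrary, the theorem follows. ∎

## 5 Final Considerations

The theorem provides an exact check of the lowest-order PV state of [1], which has one parameter $\alpha$. Let $D\to\infty$ with $\tau$ and $a=\alpha\sqrt{2D}$ fixed. The reduced energy of [1], which is to be maximized, becomes

$$e(a)=2\tau\,\mathbb E[\xi\tanh a\xi]+I_0(a)^2,\qquad I_0(a)=\mathbb E[1/\cosh a\xi],$$

with $\xi$ a standard Gaussian variable. Here $I_0$ is the magnetization, and $a=\infty$ is the Fermi sea. The ratio

$$\frac{I_0(a)^2}{\mathbb E[\,|\xi|(1-\tanh a|\xi|)\,]}$$

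is continuous on $[0,\infty)$ and tends to $12/\sqrt{2\pi}$, so it is bounded. Once $2\tau$ exceeds its supremum, the optimal PV state is the Fermi sea. The exact ground state remains ordered, so this transition is an artifact of the ansatz.

Our result has limits. We give no numerical value for $D_0$, and it depends on $\tau_*$. Thus we do not prove $(t/U)_c=\infty$ at any fixed $D$. The law (1.5) describes the exact magnetization when $D\to\infty$ is taken before $\tau\to\infty$. The choice in $D=2$ between the linear and square-root exponents discussed in [1] is not decided here, since both Lemma 1(b) and Lemma 2 are useful only for a large coordination number.

To summarize, the nearest-neighbour model (1.1) has CDW order in high finite dimensions far into the weak coupling regime, and its order parameter there is asymptotically the Hartree value.

## Appendix A. The Lee–Yang Bounds for Interacting Fermions

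We first recall the zero-freeness argument of [10] in the form that we need. Consider the Trotter approximation

$$\mathcal Z=\mathrm{Tr}\prod_{k=1}^{\nu}e^{-\beta K/\nu}\,e^{\beta\,\sigma\cdot V\sigma/4\nu}\,e^{\sum_x\zeta_{xk}\sigma_x}.$$

For $V=0$ this is a nonzero multiple of $\det(1+\mathsf M)$, where $\mathsf M=\prod_ke^{-\beta\mathsf K/\nu}e^{2\eta\zeta_k}$. Since $\mathsf K\eta=-\eta\mathsf K$, the hopping factors preserve the form $v^*\eta v$. If all $\mathrm{Re}\,\zeta_{xk}>0$, the other factors strictly increase it. So $\mathsf M$ has no eigenvalue $-1$.

The function $e^{-\sum\zeta}\mathcal Z$ is a polynomial of degree at most one in each variable $e^{-2\zeta_{xk}}$, and its constant term is positive. By Hurwitz's theorem it has no zero in the whole open unit polydisc.

Switching on $V\ge0$ multiplies its coefficients by those of a ferromagnetic Ising polynomial. The latter has no zero in the polydisc by the Lee–Yang theorem. By Asano's theorem, the coefficientwise product of two such polynomials again has no zero there [15].

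As a function of one variable we therefore have $\mathcal Z=a_+e^\zeta+a_-e^{-\zeta}$, with $a_+\ne0$ and $|a_-|\le|a_+|$. It follows that $\mathrm{Re}\,\partial_\zeta\log\mathcal Z>0$. Setting $\zeta_{xk}=\beta h_x/2\nu$, we find that

$$f_x(h)=\frac2\beta\,\partial_{h_x}\log\mathcal Z$$

has positive real part whenever all $\mathrm{Re}\,h_y>0$. For real fields, $f_x$ converges with its derivatives to the thermal mean of $\sigma_x$ as $\nu\to\infty$. The inequalities below extend by continuity to fields vanishing outside $S$.

Harnack's inequality for $s\mapsto\mathrm{Re}\,f_x(sh)$ on the right half-plane gives $f_x(h/2)\ge f_x(h)/2$. Letting $\nu\to\infty$ and then $\beta\to\infty$ proves (a).

For real $|v|\le1_S$, the function $s\mapsto f_x(h1_S+sv)$ has positive real part on $|s|<h$. Its derivative at zero is therefore bounded by $2f_x/h$. In terms of truncated thermal correlations,

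$$\Big|\int_0^\beta\langle\sigma_x;(v\cdot\sigma)(s)\rangle\,ds\Big|\le\frac4h. \tag{A.1}$$

Take $v_y=zV_{uy}$, multiply by $V_{ux}/z$ and sum over $x$. This gives $\int_0^\beta\langle\Phi_u;\Phi_u(s)\rangle ds\le4/(zh)$, with a nonnegative integrand.

Let $\varrho$ be the distribution of excitation energies created by $\Phi_u-\langle\Phi_u\rangle_h$ in the ground state. Its total mass is the variance. Letting $\beta\to\infty$ gives $\int E^{-1}d\varrho\le4/(zh)$.

No two neighbours of $u$ are adjacent. The hopping terms containing a given site have total norm $\tau$. Hence

$$\int E\,d\varrho=\tfrac12\langle[\Phi_u,[K,\Phi_u]]\rangle_h\le2\tau\sum_yV_{uy}^2\le2\tau/z.$$

The Cauchy–Schwarz inequality now gives (b). This is the zero temperature form of the Falk–Bruch argument [16].

Finally, take $V=J$, $S=\Lambda$ and $v=\eta$ in (A.1), multiply by $\eta_x$ and sum. The thermal variance of the particle number $N_e$ is then at most $N/(\beta h)$. So all ground states in a uniform field $h>0$ have the same $N_e$. A particle-hole transformation followed by a unit translation preserves $H[J,h]$ and sends $N_e$ to $N-N_e$. Hence $N_e=N/2$, and letting $h\to0$ proves (c).

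## Appendix B. The Local Form of the Ground State

We prove Lemma 2. Put $d_u=\Phi_u-w_u$, which is uniformly bounded and commutes with $c_u$. For a real vector $\xi$ write $c(\xi)=\sum_u\xi_uc_u$. The equation of motion is

$$[c(\xi),H[V,h]]=c(\mathsf H_w\xi)-\Theta(\xi),\qquad\Theta(\xi)=\sum_u\xi_u\eta_ud_uc_u. \tag{B.1}$$

Since $\|[c_u,d_v]\|\le2|V_{uv}|$, the anticommutation relations give

$$\Gamma(\xi)^2:=\langle\{\Theta(\xi)^\dagger,\Theta(\xi)\}\rangle\le\sum_u\xi_u^2\langle d_u^2\rangle+C\sum_{u,v}|\xi_u||V_{uv}||\xi_v|. \tag{B.2}$$

In particular $\Gamma$ is a seminorm bounded by an absolute constant times $\|\xi\|$.

From $\eta\mathsf H_w+\mathsf H_w\eta=-2w$ we see that $\mathsf H_w$ has no spectrum in $(-\delta,\delta)$. Let $\Pi_\pm$ be its positive and negative spectral projections, and let $\mathbf e_x$ be the unit vector at $x$. Put

$$\xi_\pm(s)=e^{-s|\mathsf H_w|}\Pi_\pm\mathbf e_x,\qquad a=c(\xi_+(0)),\qquad b=c(\xi_-(0))^\dagger.$$

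Let $G'\ge0$ be $H[V,h]$ minus its lowest eigenvalue, and let $G'\psi=0$. By (B.1),

$$\frac d{ds}\,e^{-sG'}c(\xi_+(s))\psi=-e^{-sG'}\Theta(\xi_+(s))\psi.$$

The adjoint of (B.1) gives the corresponding identity for $\xi_-$. Integrating both, for pure or mixed ground states,

$$\langle a^\dagger a\rangle^{1/2}\le\int_0^\infty\Gamma(\xi_+(s))\,ds,\qquad\langle b^\dagger b\rangle^{1/2}\le\int_0^\infty\Gamma(\xi_-(s))\,ds. \tag{B.3}$$

As $\|\xi_\pm(s)\|\le e^{-\delta s}$, the part $s>s_0$ is as small as we wish for large $s_0$.

For $s\le s_0$ we approximate $\xi_\pm(s)$ by local vectors. Because of the gap, $\xi_\pm(s)=g_s^\pm(\mathsf H_w)\mathbf e_x$ for a fixed, bounded, equicontinuous family of functions $g_s^\pm$. On any large interval, these are uniformly approximated by finitely many uniformly bounded trigonometric polynomials.

By (2.2), $\|\mathsf H_w^k\mathbf e_x\|\le(C\sqrt k)^k$. This bound controls the spectral weight outside the interval. It also makes the Taylor series of each $e^{i\omega\mathsf H_w}\mathbf e_x$ converge uniformly. So, to any prescribed accuracy in norm, $\xi_\pm(s)$ can be replaced by a vector $\xi$ obtained by applying a real polynomial in $\mathsf H_w$ to $\mathbf e_x$. Its degree $R$ and its coefficients are bounded independently of $s,w,\tau,D,L$.

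For such a vector, $|\xi_u|\le C\sum_{k\le R}z^{k/2}(J^k)_{xu}$. In the rest of this appendix $C$ may depend on $\delta$ and $\epsilon'$. A walk of length $k\le R$ to a site at distance $j$ has $j$ prescribed steps and $(k-j)/2$ cancelling pairs. There are at most $Cz^{(k-j)/2}$ such walks, so $|\xi_u|\le Cz^{-j/2}$. Since $(J^j)_{xu}\ge z^{-j}$, and using (2.2) for the last bound,

$$\xi_u^2\le CQ_{xu},\qquad|\xi_y|\le Cz^{-1/2}\quad(y\ne x),\qquad\|J|\xi|\|\le Cz^{-1/2}.$$

The hypothesis on $V$ and (B.2) now give $\Gamma(\xi)^2\le C\mathcal E$, where $\mathcal E$ is the bracket on the right of (2.3). Thus, for any prescribed $\epsilon''>0$, both quantities in (B.3) are at most $\epsilon''+C\sqrt{\mathcal E}$. The approximation at $s=0$ gives the same bound for $|(\Pi_+)_{xy}|$ when $y\ne x$.

Since $c_x=a+b^\dagger$,

$$\sigma_x-\mu_x(w)=2\eta_x\,(a^\dagger a-b^\dagger b+ba+a^\dagger b^\dagger).$$

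Multiply on the left by $Y$, which commutes with $\sigma_x$, and take the expectation. The first three terms end in $a$ or $b$ and are bounded by (B.3). In the last term we move $a^\dagger$ to the left of $Y$, at a cost of at most $2|(\Pi_+)_{xy}|$, and use (B.3) again.

The total is at most $12(\epsilon''+C\sqrt{\mathcal E})$. Taking $\epsilon''=\epsilon'/24$ and using $12C\sqrt{\mathcal E}\le\epsilon'/2+C_1\mathcal E$ proves (2.3).

## Appendix C. The Contraction of the Hartree Map

We prove Lemma 3. Put $\mathsf B=-\eta(\mathsf K+i\omega)$. This matrix is antihermitian, and $\mathsf B^*\mathsf B=\mathsf K^2+\omega^2$. The resolvent formula for the sign function gives

$$\mu_x(w)=-\eta_x(\mathrm{sgn}\,\mathsf H_w)_{xx}=\int\frac{d\omega}\pi\,\mathrm{Re}\,[(w+\mathsf B)^{-1}]_{xx}=\int\frac{d\omega}\pi\,(\mathsf A^{-1})_{xx},$$

where $\mathsf A=w+\mathsf B^*w^{-1}\mathsf B>0$. Define

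$$f=m\,(m^2+\mathsf K^2+\omega^2)^{-1}\mathbf e_x,\qquad g=\mathsf Bf/m,$$

$$a_u=m\int\frac{d\omega}\pi|f_u|^2,\qquad b_u=m\int\frac{d\omega}\pi|g_u|^2,\qquad r_u=w_u/m.$$

Then $\sum_u(a_u+b_u)=\int f_x\,d\omega/\pi=\bar\mu$.

We have $f_x^2\le(\mathsf A^{-1})_{xx}\,f^*\mathsf Af$. Taking square roots, integrating and using Cauchy–Schwarz gives

$$\frac{\bar\mu^2}{\mu_x(w)}\le\sum_u\Big(a_ur_u+\frac{b_u}{r_u}\Big). \tag{C.1}$$

In the other direction, $\mathbf e_x=mf+\mathsf B^*g$. Hence every vector $v$ satisfies

$$|v_x|^2\le(m^2f^*w^{-1}f+g^*wg)\;v^*\mathsf Av.$$

The bracket is therefore an upper bound for $(\mathsf A^{-1})_{xx}$, and integrating gives

$$\mu_x(w)\le\sum_u\Big(\frac{a_u}{r_u}+b_ur_u\Big). \tag{C.2}$$

By Jensen's inequality, $f_x\ge m/(m^2+\tau^2+\omega^2)$. Also $|g_x|\ge|\omega|f_x/m$, since $f$ and $\mathsf Kf$ are real. So $a_x,b_x\ge c_0$ for some $c_0>0$ depending only on $\tau_*$.

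All the $r_u$ and $1/r_u$ are at most $r$, and one of $r_x,1/r_x$ is at most 1. Since $\bar\mu\le1$, the right sides of (C.1) and (C.2) are at most $r\bar\mu-c_0(r-1)\le\bar\mu r'$. This proves the lemma.
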